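\documentclass[12pt,a4paper]{amsart}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amssymb}
\allowdisplaybreaks[1]

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\co}[2]{\langle #1\mid #2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Double tails and twisted necklaces]{Double tails of multiple zeta values and twisted necklaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akhilesh's diagonal double tails of multiple zeta values satisfy a first order recurrence. Each element of the kernel of the matrix of this recurrence is a linear relation that holds for all diagonal tails at once. The dimension of this kernel has been computed by machine up to weight $16$. We determine the kernel in every weight and give a closed formula for its dimension. We deduce that the relations valid for all diagonal tails, counted modulo duality, have a positive limiting density.
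\end{abstract}

\maketitle

\section{Introduction}

A sequence $\bk=(k_1,\dots,k_r)$ of positive integers is an \emph{admissible index} if it is empty or $k_r\ge2$. Its weight is $k_1+\dots+k_r$, and the associated multiple zeta value (MZV) is
\[
 \zeta(\bk):=\sum_{0<n_1<\dots<n_r}\frac1{n_1^{k_1}\cdots n_r^{k_r}}.
\]
Following Hoffman \cite{Hof97}, with the order reversed, we identify $\bk$ with the word $yx^{k_1-1}\cdots yx^{k_r-1}$ in $\HH:=\Q\langle x,y\rangle$. The admissible words are thus the empty word $1$ and the words that begin with $y$ and end with $x$. The weight of a word $w$ is its length $|w|$. Its dual is $\tau(w)$, where $\tau$ reverses words and exchanges the two letters.

\begin{defn}[Double tail; Akhilesh \cite{Akh17}]
For a non-empty admissible index $\bk$ and integers $m,n\ge0$, put
\[
 \zeta(\bk)_{m,n}:=\sum_{n<n_1<\dots<n_r}\binom{n_r+m}{m}^{-1}\frac1{n_1^{k_1}\cdots n_r^{k_r}}.
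\]
The value for the empty index is $\binom{m+n}{m}^{-1}$. We extend this notation linearly, and call the tails with $m=n$ \emph{diagonal}.
\end{defn}

A non-empty admissible word $w$ can be written in exactly one way in each of the forms
\[
 w=yx^{i}\,L(w),\qquad w=R(w)\,y^{s}x\qquad(i,s\ge0),
\]
with $L(w)$ and $R(w)$ admissible. So $L$ deletes the first entry of an index, while $R$ lowers the last entry by one and then deletes any final entries equal to $1$. We let $L$ and $R$ fix the empty word.

\begin{thm}[Akhilesh \cite{Akh17}]\label{akh}
Let $w$ be a non-empty admissible word. Then $\zeta(w)_{m,n}=\zeta(\tau(w))_{n,m}$ for $m,n\ge0$. For $n\ge1$,
\[
 \zeta(w)_{n-1,n-1}-\zeta(w)_{n,n}=\sum_{u}n^{|u|-|w|}\,\zeta(u)_{n,n},
\]
where $u$ runs through the three words $L(w)$, $R(w)$, $R(L(w))$, repetitions included.
\end{thm}

Let $B_k$ be the $\Q$-vector space whose basis is the set of classes $[w]=[\tau(w)]$ of admissible words of weight $k$. By duality, the diagonal tails are well defined on $B_k$. The matrix of the recurrence is that of the linear map
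\[
 \alpha_k\colon B_k\longrightarrow\bigoplus_{j<k}B_j,\qquad
 [w]\longmapsto[L(w)]+[R(w)]+[R(L(w))]\qquad(k\ge2).
\]
We put
\[
 K_k:=\ker\alpha_k,\qquad
 M_k:=\{b\in B_k\mid \zeta(b)_{n,n}=0\text{ for all }n\ge0\}.
\]
The recurrence gives $K_k\subset M_k$ (see Lemma \ref{lift}). In particular, each element of $K_k$ is a relation among MZVs. The first one occurs in weight $6$:
\begin{align}\label{wt6}
\begin{split}
 &2[6]-2[1,5]+4[2,4]+[3,3]-2[4,2]\\
 &\quad+[1,1,4]-2[1,2,3]-[2,1,3]+[2,2,2]-2[3,1,2]\in K_6.
\end{split}
\end{align}
This example and machine computations of the dimensions for $k\le16$ are recorded in \cite{Akh17,Akh21}. Table 1 lists the dimensions from weight $6$ on. Our proofs do not use these computations.

\begin{table}[!ht]
\centering
\caption{Relations among diagonal double tails, modulo duality}
\begin{tabular}{|c|r|r|r|r|r|r|r|r|r|r|r|}
\hline
$k$&6&7&8&9&10&11&12&13&14&15&16\\ \hline
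$\dim B_k$&10&16&36&64&136&256&528&1024&2080&4096&8256\\ \hline
$\dim K_k$&1&0&3&2&9&10&31&42&105&165&364\\ \hline
$\dim M_k$&1&0&4&2&14&15&52&78&200&350&789\\ \hline
\end{tabular}
\end{table}

To our knowledge, the problem of finding $K_k$, or only its dimension, has remained open for general $k$. We solve it in Theorems \ref{main1} and \ref{main2}. For the larger space $M_k$ we obtain the order of growth (Theorem \ref{main3}), but not an exact formula.

Let $\gamma$ be the linear automorphism of $\Q x+\Q y$ of order three given by
\[
 \gamma(x)=y,\qquad\gamma(y)=-x-y.
\]
The \emph{twisted rotation} $\rho$ is the linear map which acts on non-empty words by
\[
 \rho(u_1u_2\cdots u_l):=u_2\cdots u_l\,\gamma(u_1)\qquad(u_i\in\{x,y\}).
\]

\begin{thm}[Twisted necklace relation]\label{main1}
Let $k\ge2$. For a word $w$ of length $k-1$, write
\[
 \sum_{j=0}^{3k-4}\rho^j(w)=xa+yb\qquad(a,b\in\HH),
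\]
and put $C(w):=ybx$. Then
\[
 \zeta(C(w))_{n,n}=0\qquad\text{for all }n\ge0.
\]
The classes $[C(w)]$ lie in $K_k$ and span it.
\end{thm}

\begin{rem}
The closest classical statement is the cyclic sum formula of Hoffman and Ohno \cite{HO03}, which is built from the ordinary rotation of words. The twist $\gamma$ is the familiar action of $t\mapsto1/(1-t)$ on the forms $x=dt/t$ and $y=dt/(1-t)$.
\end{rem}

We write $\varphi$ for Euler's totient function.

\begin{thm}\label{main2}
For $k\ge2$ and $l=k-1$, we have
\[
 \dim K_k=\frac1{6l}\sum_{\substack{d\mid l\\ 3\nmid d}}\varphi(d)\bigl(2^{l/d}-(-1)^{l/d}\bigr)
 -\begin{cases}1/2&(k\text{ even}),\\ 2^{(k-5)/2}&(k\text{ odd}).\end{cases}
\]
In particular, $\dim K_k\sim2^k/(12k)$ as $k\to\infty$.
\end{thm}

\begin{rem}
The formula gives $0$ for $k\le5$ and reproduces the row $\dim K_k$ of Table 1. The next two values are $\dim K_{17}=622$ and $\dim K_{18}=1285$. Since $\dim K_6=1$, every $[C(w)]$ of weight $6$ is a multiple of \eqref{wt6}.
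\end{rem}

\begin{thm}\label{main3}
We have $\dim M_k\ge151\cdot2^{k-15}$ for all $k\ge17$. Moreover, the limit
\[
 \lambda:=\lim_{k\to\infty}\frac{\dim M_k}{\dim B_k}
\]
exists, and $\lambda\ge151/4096$.
\end{thm}

Section 2 identifies the recurrence with $1-\rho$ and derives Theorem \ref{main1}. Section 3 contains the proof of Theorem \ref{main2} and an explicit basis. Theorem \ref{main3} is proved in Section 4, and Section 5 states what remains open.

\section{Proof of the twisted necklace relation}

\subsection{Notation}
Let $\HH_l$ be the span of the words of length $l$, and let $\HH^0_l$ be the span of the admissible ones. The coefficient of a word $w$ in $p\in\HH$ is written $\co pw$. For $p\in\HH_l$ with $l\ge1$, we define $p_x$ and $p_y$ by $p=xp_x+yp_y$.

Fix $k\ge2$. We lift $\alpha_k$ to words by
\[
 \alpha\colon\HH^0_k\longrightarrow\bigoplus_{j<k}\HH^0_j,\qquad
 \alpha(w):=L(w)+R(w)+R(L(w)).
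\]
Every word of length $k-1$ that ends with $x$ is uniquely a power of $x$ followed by an admissible word, possibly empty. Hence
\[
 \iota\colon\bigoplus_{j<k}\HH^0_j\longrightarrow\HH_{k-2}\,x,\qquad
 \iota(u):=x^{k-1-|u|}u
\]
is a linear isomorphism. Finally, put
\[
 I_{k-1}:=\{p\in\HH_{k-1}\mid\rho(p)=p\},\qquad E(p):=y\,p_y\,x.
\]
Theorem \ref{main1} will follow from the next statement, in which duality plays no role.

\begin{thm}\label{main1b}
The map $E$ is an isomorphism from $I_{k-1}$ onto $\ker\alpha$.
\end{thm}

\subsection{Three lemmas}

\begin{lem}\label{lift}
We have $\alpha_k^{-1}\bigl(\bigoplus_{j<k}M_j\bigr)\subset M_k$.
\end{lem}

\begin{proof}
Let $b\in B_k$, and suppose that $\alpha_k(b)=\sum_{j<k}b_j$ with $b_j\in M_j$. By Theorem \ref{akh},
\[
 \zeta(b)_{n-1,n-1}-\zeta(b)_{n,n}=\sum_{j<k}n^{j-k}\zeta(b_j)_{n,n}=0\qquad(n\ge1).
\]
So $\zeta(b)_{n,n}$ does not depend on $n$. For a non-empty admissible word $w$ we have $0<\zeta(w)_{n,n}\le\zeta(w)_{0,n}$. The right-hand side tends to $0$ because the series $\zeta(w)$ converges. Hence $\zeta(b)_{n,n}=0$ for all $n$.
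\end{proof}

\begin{lem}\label{coef}
Let $F\in\HH^0_k$, let $u$ be an admissible word with $|u|<k$, and put $j=k-1-|u|$. Then
\begin{equation}\label{eq:coef}
 \co{\alpha(F)}{u}=\co{F}{yx^ju}+\co{F}{uy^jx}
 +\sum_{\substack{i+s=j-1\\ i,s\ge0}}\co{F}{yx^iuy^sx}.
\end{equation}
In particular, $\alpha\tau=\tau\alpha$.
\end{lem}

\begin{proof}
Let $w$ be an admissible word of length $k$. By definition, $L(w)=u$ exactly when $w=yx^ju$, and $R(w)=u$ exactly when $w=uy^jx$.

Suppose that $u\ne1$. Then $R(L(w))=u$ means that $L(w)=uy^sx$ for some $s\ge0$, that is, $w=yx^iuy^sx$ with $i+s=j-1$.

Suppose that $u=1$. Then $R(L(w))=1$ means that $L(w)=1$ or that $L(w)=y^sx$ with $s\ge1$. The first case gives $w=yx^{k-1}$, which is the term $s=0$ of the sum. The second case gives the remaining terms.

For either kind of $u$, the words in the sum are distinct. This proves \eqref{eq:coef}. Its right-hand side is unchanged when $(F,u)$ is replaced by $(\tau(F),\tau(u))$, so $\alpha$ commutes with $\tau$.
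\end{proof}

The following lemma is the main step.

\begin{lem}\label{key}
For each $f\in\HH_{k-2}$ there is a unique $p\in\HH_{k-1}$ such that
\[
 p_y=f\qquad\text{and}\qquad p-\rho(p)\in\HH_{k-2}\,x.
\]
This element satisfies
\begin{equation}\label{eq:key}
 p-\rho(p)=\iota\bigl(\alpha(yfx)\bigr).
\end{equation}
\end{lem}

\begin{proof}
Any $p\in\HH_{k-1}$ satisfies
\begin{equation}\label{eq:rho}
 \rho(p)=p_x\,y-p_y\,(x+y).
\end{equation}
The two conditions on $p$ therefore say that, for all words $w$ of length $k-2$,
\begin{equation}\label{eq:rec}
 \co{p}{yw}=\co fw,\qquad\co{p}{xw}=\co{p}{wy}+\co fw.
\end{equation}
The word $wy$ begins with exactly one $x$ fewer than $xw$. So \eqref{eq:rec} defines each coefficient of $p$ exactly once, by induction on the number of initial letters $x$. This proves existence and uniqueness.

Put $F=yfx$. Both sides of \eqref{eq:key} lie in $\HH_{k-2}\,x$, and \eqref{eq:rho} gives
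\begin{equation}\label{eq:wx}
 \co{p-\rho(p)}{wx}=\co{p}{wx}+\co fw.
\end{equation}

First let $w$ contain the letter $y$. Write $w=x^jyv$ and put $u=yvx$, so that $wx=x^ju=\iota(u)$. We apply the second equation of \eqref{eq:rec} $j$ times and then the first one:
\begin{align*}
 \co{p}{x^ju}
 &=\co{p}{uy^j}+\sum_{i+s=j-1}\co{f}{x^iuy^s}\\
 &=\co{F}{uy^jx}+\sum_{i+s=j-1}\co{F}{yx^iuy^sx}.
\end{align*}
Also $\co fw=\co{F}{yx^ju}$. By Lemma \ref{coef}, the value of \eqref{eq:wx} is $\co{\alpha(F)}{u}$.

It remains to treat $w=x^{k-2}$, for which $wx=\iota(1)$. Here we apply the second equation of \eqref{eq:rec} $k-1$ times:
\begin{align*}
 \co{p}{x^{k-1}}
 &=\co{p}{y^{k-1}}+\sum_{i+s=k-2}\co{f}{x^iy^s}\\
 &=\co{F}{y^{k-1}x}+\sum_{i+s=k-2}\co{F}{yx^iy^sx}.
\end{align*}
Adding $\co fw=\co{F}{yx^{k-1}}$, we obtain $\co{\alpha(F)}{1}$ by Lemma \ref{coef}. Thus \eqref{eq:key} holds.
\end{proof}

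\subsection{Proof of Theorem \ref{main1}}

\begin{proof}[Proof of Theorem \ref{main1b}]
Let $p\in I_{k-1}$. Then $p$ is the element that Lemma \ref{key} attaches to $f=p_y$. Hence $p$ is determined by $E(p)$. Moreover $\iota(\alpha(E(p)))=p-\rho(p)=0$, so $E(p)\in\ker\alpha$.

Conversely, let $yfx\in\ker\alpha$. By \eqref{eq:key}, the element $p$ attached to $f$ is fixed by $\rho$, and $E(p)=yfx$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Put $l=k-1$. On $\HH_l$, the operator $\rho^l$ applies $\gamma$ to every letter, so $\rho^{3l}=1$. Therefore
\[
 \Pi:=\frac1{3l}\sum_{j=0}^{3l-1}\rho^j
\]
is a projection of $\HH_l$ onto $I_l$. By Theorem \ref{main1b}, the elements $C(w)=3l\,E(\Pi(w))$ span $\ker\alpha$.

For every $j$, the map $w\mapsto[w]$ identifies the $\tau$-invariant part of $\HH^0_j$ with $B_j$. Since $\alpha$ commutes with $\tau$, this gives an isomorphism
\begin{equation}\label{eq:inv}
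 \{F\in\ker\alpha\mid\tau(F)=F\}\xrightarrow{\ \sim\ }K_k.
\end{equation}
If $F\in\ker\alpha$, then $(F+\tau(F))/2$ lies in the left-hand side and has the same class as $F$. So $K_k$ is the image of $\ker\alpha$ in $B_k$, and the classes $[C(w)]$ span it. Their diagonal tails vanish by Lemma \ref{lift}.
\end{proof}

\section{Proof of Theorem \ref{main2}}

Throughout this section $l=k-1$. We first transport duality to $I_l$.

\begin{lem}\label{dual}
We have $\tau\rho\tau=\rho^{-1}$ on $\HH_l$, and $E(\tau(p))=-\tau(E(p))$ for $p\in I_l$. Consequently, $p\mapsto[E(p)]$ is an isomorphism
\[
 \{p\in\HH_l\mid\rho(p)=p,\ \tau(p)=-p\}\xrightarrow{\ \sim\ }K_k.
\]
\end{lem}

\begin{proof}
Evaluating at $x$ and $y$ shows that $\tau\gamma\tau=\gamma^{-1}$. For a word $w$ and a letter $u$, it follows that
\[
 \tau\rho\tau(wu)=\tau\gamma\tau(u)\,w=\gamma^{-1}(u)\,w=\rho^{-1}(wu).
\]
In particular, $\tau$ preserves $I_l$. If $p\in I_l$, then $p=-p_yx+(p_x-p_y)y$ by \eqref{eq:rho}. Hence $(\tau(p))_y=-\tau(p_y)$, which is the second assertion. The last one follows from Theorem \ref{main1b} and \eqref{eq:inv}.
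\end{proof}

We regard $\HH_l$ as the $l$-th tensor power of $\Q x+\Q y$, and we use the following standard rule. Suppose that an operator permutes the tensor factors and applies a linear map to each of them. Then its trace is the product, over the cycles of the permutation, of the traces of the composite maps around those cycles.

\begin{lem}\label{rot}
On $\HH_l$ we have
\[
 \sum_{j=0}^{3l-1}\tr\rho^j
 =\sum_{\substack{d\mid l\\3\nmid d}}\varphi(d)\bigl(2^{l/d}-(-1)^{l/d}\bigr)
 -\begin{cases}3l&(l\text{ odd}),\\0&(l\text{ even}).\end{cases}
\]
\end{lem}

\begin{proof}
Put $g=\gcd(j,l)$, $d=l/g$ and $m=j/g$. The permutation underlying $\rho^j$ has $g$ cycles of length $d$. In going once around a cycle, a factor moves by $jd=lm$ places, so it receives $\gamma$ exactly $m$ times. Hence
\[
 \tr\rho^j=(\tr\gamma^m)^{l/d},\qquad
 \tr\gamma^m=\begin{cases}2&(3\mid m),\\-1&(3\nmid m).\end{cases}
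\]
For fixed $d$, the integer $m$ runs over the $3\varphi(d)$ residues modulo $3d$ that are prime to $d$. Exactly $\varphi(d)$ of them are divisible by $3$ if $3\nmid d$, and none is if $3\mid d$. The sum therefore equals
\[
 \sum_{\substack{d\mid l\\3\nmid d}}\varphi(d)\bigl(2^{l/d}-(-1)^{l/d}\bigr)
 +3\sum_{d\mid l}\varphi(d)(-1)^{l/d}.
\]
Finally, $\sum_{d\mid l}\varphi(d)(-1)^{l/d}=\sum_{j=1}^{l}(-1)^{\gcd(j,l)}$. This is $-l$ for odd $l$. For even $l$ it is $0$, because then $\gcd(j,l)\equiv j\pmod2$.
\end{proof}

\begin{lem}\label{refl}
On $\HH_l$ we have $\tr(\tau\rho^j)=2^{l/2}$ if $l$ and $j$ are both even, and $\tr(\tau\rho^j)=0$ otherwise.
\end{lem}

\begin{proof}
The operator $\tau\rho^j$ sends the factor in position $i$ to position $j+1-i$ modulo $l$. It applies to each factor a map of the form $\tau\gamma^e$, and every such map has trace $0$. Unless $l$ and $j$ are both even, the congruence $2i\equiv j+1\pmod l$ has a solution. Then some position is fixed, and the trace vanishes.

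If $l$ and $j$ are even, the permutation consists of $l/2$ transpositions. The composite map around each of them is a power of $\gamma$. The operator $(\tau\rho^j)^2$ is the tensor product of these composite maps, one for each position, and it is the identity by Lemma \ref{dual}. So each composite map is a scalar power of $\gamma$, hence the identity. Each transposition thus contributes a factor $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma \ref{dual}, the projection $\Pi$ commutes with $\tau$, and $K_k$ is isomorphic to the image of the projection $\frac12(1-\tau)\Pi$. Therefore
\[
 \dim K_k=\frac1{6l}\sum_{j=0}^{3l-1}\tr\rho^j-\frac1{6l}\sum_{j=0}^{3l-1}\tr(\tau\rho^j).
\]
By Lemma \ref{refl}, the subtracted term is $0$ for odd $l$ and is $2^{l/2-2}=2^{(k-5)/2}$ for even $l$. Lemma \ref{rot} now gives the formula. The summand $d=1$ contributes $2^l/(6l)+O(1)$, and all other terms together are $O(2^{l/2})$.
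\end{proof}

\begin{rem}[An explicit basis]
Let $\omega$ be a primitive cube root of unity, and put $e_1=x-\omega y$ and $e_2=\tau(e_1)$. Then $\gamma(e_i)=\omega^ie_i$. For $\bs=(s_1,\dots,s_l)\in\{1,2\}^l$, put
\[
 e_{\bs}:=e_{s_1}\cdots e_{s_l},\qquad \bs^*:=(3-s_l,\dots,3-s_1).
\]
Call the necklace (rotation class) of $\bs$ \emph{balanced} if $3\mid s_1+\dots+s_d$, where $d$ is its least period. Call it \emph{chiral} if it differs from the necklace of $\bs^*$. From each pair of balanced chiral necklaces exchanged by $*$, choose one sequence $\bs$. Then the classes $[C(e_{\bs})]$ form a basis of $K_k\otimes\Q(\omega)$.

Indeed, $\rho$ permutes the lines spanned by the $e_{\bs}$, and $\rho^d(e_{\bs})=\omega^{s_1+\dots+s_d}e_{\bs}$. So the elements $\Pi(e_{\bs})$, one for each balanced necklace, form a basis of $I_l\otimes\Q(\omega)$. They satisfy $\tau\Pi(e_{\bs})=\Pi(e_{\bs^*})$.

If a necklace is not chiral, then $s_{c-i}=3-s_i$ for some $c$ and all $i$ modulo $l$. The map $i\mapsto c-i$ has no fixed point, so $l$ is even and $c$ is odd. After a rotation we may assume that $c=1$. Then $\bs^*=\bs$, and $\tau$ fixes $\Pi(e_{\bs})$. The claim now follows from Lemma \ref{dual}.

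For $k=6$, the only pair is formed by $(1,1,1,1,2)$ and $(1,2,2,2,2)$.
\end{rem}

\section{Proof of Theorem \ref{main3}}

We combine Theorem \ref{main2} with the fact that $\alpha_k$ is almost a square matrix.

\begin{lem}\label{index}
For $k\ge2$, the number $\varepsilon_k:=\sum_{j<k}\dim B_j-\dim B_k$ is $0$ if $k$ is even and is $2^{(k-3)/2}$ if $k$ is odd. Moreover, $\dim B_k\sim2^{k-3}$.
\end{lem}

\begin{proof}
There are $2^{k-2}$ admissible words of weight $k$. By the bijection $\iota$, there are also $2^{k-2}$ admissible words of weight less than $k$. Thus $2\varepsilon_k$ is the number of self-dual admissible words of weight less than $k$, minus the number of those of weight $k$.

There is one self-dual admissible word of weight $0$, there are $2^{j/2-1}$ of even weight $j\ge2$, and there are none of odd weight. Hence there are $2^{\lfloor(k-1)/2\rfloor}$ of weight less than $k$. Both assertions follow.
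\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Put $S_k:=\sum_{j\le k}\dim M_j$. The subspace $\bigoplus_{j<k}M_j$ of the target of $\alpha_k$ has dimension $S_{k-1}$, and taking a preimage does not increase codimension. By Lemmas \ref{lift} and \ref{index},
\begin{equation}\label{eq:ineq}
 \dim M_k\ge S_{k-1}-\varepsilon_k,\qquad\text{and so}\qquad S_k\ge2S_{k-1}-\varepsilon_k.
\end{equation}
Put $\eta_k:=2^{\lfloor k/2\rfloor-1}$. For $k\ge3$ we have $\eta_k=2\eta_{k-1}-\varepsilon_k$ and $\eta_{k-1}\ge\varepsilon_k$. By \eqref{eq:ineq}, the sequence
\[
 c_k:=\frac{S_k-\eta_k}{2^k}\qquad(k\ge2)
\]
is non-decreasing. It is bounded because $S_k\le2^{k-1}$, so it has a limit $c$.

Since $K_j\subset M_j$, Theorem \ref{main2} gives
\[
 S_{16}\ge1+0+3+2+9+10+31+42+105+165+364=732.
\]
Hence $c_{16}\ge(732-128)/2^{16}=151/2^{14}$. For $k\ge17$, the first inequality in \eqref{eq:ineq} yields
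\[
 \dim M_k\ge2^{k-1}c_{k-1}+\eta_{k-1}-\varepsilon_k\ge2^{k-1}c_{16}\ge151\cdot2^{k-15}.
\]
Finally, $S_k/2^k\to c$, and therefore
\[
 \frac{\dim M_k}{2^k}=\frac{S_k}{2^k}-\frac12\cdot\frac{S_{k-1}}{2^{k-1}}\longrightarrow\frac c2.
\]
As $\dim B_k\sim2^{k-3}$, the limit $\lambda$ exists and equals $4c\ge4c_{16}\ge151/4096$.
\end{proof}

\section{A remaining problem}

Theorems \ref{main2} and \ref{main3} show that $\dim M_k/\dim K_k$ grows linearly in $k$. Thus most relations among diagonal tails need more than one step of the recurrence. The last columns of Table 1 suggest that $\lambda$ is near $0.1$, but our argument does not even show that $\lambda<1$.

\begin{prob}
Find a formula for $\dim M_k$, and determine $\lambda$.
\end{prob}

\end{document}
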